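# A short proof of Melnikov's theorem on Fatou limits of stochastic integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov proved that a suitably bounded sequence of semimartingales has convex combinations whose Fatou limit is a semimartingale, and that integrals of continuous semimartingales pass to this limit. We give a short proof that uses one application of Komlós's lemma, Doob's upcrossing argument, the good-integrator criterion and a summation by parts. Neither the integrators nor the integrand are decomposed. The proof covers all continuous adapted integrands.

## 1. The theorem

We work on a filtered probability space satisfying the usual conditions. For a semimartingale $S$ and a locally bounded predictable process $H$, write

$$(H\cdot S)_t=H_0S_0+\int_{(0,t]}H\,dS .$$

Thus integrals are taken over $[0,t]$, and $1\cdot S=S$. The term at the origin cannot be omitted from the theorem; see Remark 1. For any process $S$, put $S^*_T=\sup_{t\le T}|S_t|$. The letter $q$ always denotes a nonnegative rational, and $q\downarrow t$ means $q\to t$ with $q>t$.

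**Theorem.** *Let $(X^n)$ be semimartingales such that, for every $T\ge0$, the set*

$$K_T=\operatorname{co}\{\,|(H\cdot X^n)_T| : n\in\mathbb N,\ H\text{ predictable},\ |H|\le1\,\}$$

*is bounded in probability. Then there are $\widetilde X^n\in\operatorname{co}\{X^m:m\ge n\}$ and a semimartingale $X$ with the following properties.*

*(a) Almost surely, $Z_q=\lim_n\widetilde X^n_q$ exists for all $q$, and $X_t=\lim_{q\downarrow t}Z_q$ for all $t\ge0$.*

*(b) For every continuous adapted process $Y$, uniformly on compacts in probability,*

$$Y\cdot\widetilde X^n-Y\widetilde X^n\ \longrightarrow\ Y\cdot X-YX .$$

*(c) For every continuous adapted process $Y$, almost surely,*

$$\lim_{q\downarrow t}\ \mathbb P\text{-}\lim_{n\to\infty}\,(Y\cdot\widetilde X^n)_q=(Y\cdot X)_t\qquad\text{for all }t\ge0 .$$

Melnikov's theorem [M25, Theorem 1] consists of (a) and of (c) for continuous *semimartingales* $Y$. He assumes that the convex hull above is bounded in probability and that $(X^n_0)$ is bounded. This implies our hypothesis whether or not his integrals include the term $H_0X_0^n$.

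## 2. Previous work and what is new

Föllmer and Kramkov [FK97, Lemma 5.2] constructed Fatou limits of convex combinations of nonnegative supermartingales. Czichowsky and Schachermayer [CS16, Proposition 2.12] obtained convergence of stochastic integrals in that setting, for predictable integrands of finite variation. Melnikov [M25] treated general semimartingale integrators and continuous semimartingale integrands.

The only earlier proof of his theorem that I know is his own. It has four stages.

1. Results from another of his papers provide a single equivalent measure under which $X^n=M^n+A^n$, with the martingales $M^n$ bounded in $L^2$ and the variations of the $A^n$ bounded in $L^1$.
2. Separate compactness theorems are applied to the variations, the martingales and the compensators. In all, the proof passes to convex combinations five times.
3. The general theory of processes is used to show that several exceptional sets are thin, and hence negligible for $dY$.
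4. After stochastic integration by parts, the terms $\int M^n_-\,dY$, $\int A^n_-\,dY$ and $[X^n,Y]$ are handled separately.

The proof below replaces all four stages. It passes to convex combinations once, and only to make the values at rational times converge. It uses no quadratic variation, thin sets or stochastic integration by parts, and it never looks for a common measure or decomposition for the sequence. It also gives two extensions.

* The integrand need not be a semimartingale. (For semimartingale $Y$, part (b) is implicit in Melnikov's proof.)
* *Every* choice of convex combinations that converges a.s. at the rational times satisfies (a)–(c).

The ingredients are classical. Applying Komlós's lemma at rational times and then taking right limits follows [FK97]. Bounding upcrossings by elementary integrals, in order to show that a limit is a semimartingale, goes back to Stricker [S85]. Uniform approximation by step integrands is the standard device of [JMP89, KP91, J96].

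The limit theorems of those three papers assume that the integrators converge to their càdlàg limit, at least on a dense set of times. Here the rational limits $Z_q$ may differ from $X_q$ at *every* rational (Remark 2). The observation that overcomes this is that $Z_q-X_q\to0$ as $q\downarrow t$. So the discrepancy in a Riemann sum disappears when the partition points are moved slightly to the right.

## 3. Standard tools

Besides the basic properties of the stochastic integral, we use two textbook results.

**Komlós's lemma** [DS94, Lemma A1.1]. *If $f_n\ge0$ are random variables, there are $g_n\in\operatorname{co}\{f_m:m\ge n\}$ converging a.s. to a $[0,\infty]$-valued limit.*

**The good-integrator criterion** (Bichteler–Dellacherie; see [BS14, Theorem BD]). *A càdlàg adapted process $S$ is a semimartingale if, for each $T$, the set of all sums*

$$\sum_{i=0}^{k-1} h_i\,(S_{\tau_{i+1}}-S_{\tau_i})$$

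*is bounded in probability. Here $\tau_0\le\dots\le\tau_k\le T$ are stopping times, and $h_i$ is $\mathcal F_{\tau_i}$-measurable with $|h_i|\le1$.*

This condition is the definition of a semimartingale in [P05]. We apply the criterion only to the single process $X$, after constructing it. Remark 3 shows that a few lines can replace even this use.

By Fatou's lemma,

$$\mathbb P(\liminf_n|f_n|>c)\le\liminf_n\mathbb P(|f_n|>c).$$

So if a set is bounded in probability, then so is its closure in probability, and $\liminf_n|f_n|<\infty$ a.s. for every sequence $(f_n)$ in the set.

A sequence of semimartingales $(S^n)$ is called **UT** (uniformly tight) if, for each $T$, the variables $(H\cdot S^n)_T$, with $n\in\mathbb N$ and $H$ predictable, $|H|\le1$, are bounded in probability. A constant sequence is UT, by the continuity of the stochastic integral. A difference of UT sequences is UT.

For a UT sequence, the maxima $(H\cdot S^n)^*_T$ are also bounded in probability. Indeed, let $\tau=\inf\{t:|(H\cdot S^n)_t|>c\}$. Then $(H\cdot S^n)^*_T>c$ implies $|(H1_{[0,\tau]}\cdot S^n)_T|\ge c$.

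## 4. Proof of the theorem

### Step 1. Convergence at rational times

Give the countable set $\mathbb Q_+\times\{+,-\}$ a probability measure that charges every point. On its product with $\Omega$, apply Komlós's lemma to $f_n(\omega,q,\pm)=(X^n_q(\omega))^\pm$. We obtain finitely supported convex weights $(\lambda^n_m)_{m\ge n}$ such that $\sum_m\lambda^n_m(X^m_q)^\pm$ converges a.s. for every $q$ and both signs. The limits are finite, because these sums are dominated by $\sum_m\lambda^n_m|X^m_q|\in K_q$.

Put $\widetilde X^n=\sum_m\lambda^n_mX^m$. Then $Z_q=\lim_n\widetilde X^n_q$ exists a.s. for every $q$. The sequence $(\widetilde X^n)$ is UT, because for $|H|\le 1$,

$$|(H\cdot\widetilde X^n)_T|\le\sum_m\lambda^n_m|(H\cdot X^m)_T|\in K_T .$$

The rest of the proof uses only these two properties of $(\widetilde X^n)$.

### Step 2. The Fatou limit exists and is a semimartingale

For $T\in\mathbb N$, let $B_T$ be the closure in probability of $\{(H\cdot\widetilde X^n)_T:n\in\mathbb N,\ |H|\le1\}$. This set is bounded in probability.

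Fix rationals $a<b$ and a finite set of rationals $F=\{0=q_0<\dots<q_k=T\}$. Let $U_F$ be the number of upcrossings of $[a,b]$ by $Z$ along $F$. Doob's strategy of buying below $a$ and selling above $b$ gives $\mathcal F_{q_i}$-measurable $h_i\in\{0,1\}$ such that, pathwise,

$$(b-a)\,U_F\le\sum_ih_i(Z_{q_{i+1}}-Z_{q_i})+(Z_T-a)^- .$$

The sum belongs to $B_T$, since it is the limit of the same sums for $\widetilde X^n$. Thus $U_F$ is bounded in probability, uniformly in $F$. Letting $F$ increase to $\mathbb Q\cap[0,T]$ shows that $Z$ a.s. makes finitely many upcrossings of $[a,b]$ on that set. Also,

$$\sup_{q\le T}|Z_q|\le\liminf_n(\widetilde X^n)^*_T<\infty\quad\text{a.s.}$$

There are countably many triples $(a,b,T)$. So, outside one null set, $Z$ has finite one-sided limits along the rationals at every time. Hence

$$X_t=\lim_{q\downarrow t}Z_q$$

defines a càdlàg process, which we set to $0$ on the null set. It is adapted by the usual conditions.

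Let $\tau_i\le T$ and $h_i$ be as in the good-integrator criterion. The stopping times $\tau_i^m=(\lfloor m\tau_i\rfloor+1)/m$ are nondecreasing in $i$ and take rational values in $(\tau_i,\tau_i+1/m]$. Therefore, almost surely,

$$\sum_ih_i(X_{\tau_{i+1}}-X_{\tau_i})=\lim_m\lim_n\sum_ih_i\big(\widetilde X^n_{\tau^m_{i+1}}-\widetilde X^n_{\tau^m_i}\big).\tag{1}$$

Each sum on the right belongs to $B_{T+1}$, so the left side does too. Thus $X$ is a semimartingale, and (a) is proved.

### Step 3. Convergence of the integrals

The sequence $R^n=\widetilde X^n-X$ is UT, and $R^n_q\to D_q:=Z_q-X_q$ a.s. Both $Z_q$ and $X_q$ tend to $X_t$ as $q\downarrow t$. Hence, almost surely,

$$\lim_{q\downarrow t}D_q=0\qquad\text{for all }t\ge0.\tag{2}$$

Let $Y$ be continuous and adapted, and fix $T,\varepsilon>0$. Choose $c\ge1$ such that

$$\mathbb P\big((H\cdot R^n)^*_T>c\big)\le\varepsilon\qquad\text{for all $n$ and all predictable $H$ with }|H|\le1,\tag{3}$$

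and put $\delta=\varepsilon/c$.

*The partition.* By uniform continuity of the paths, there is $k$ such that, with probability at least $1-\varepsilon$, we have $|Y_t-Y_s|\le\delta$ for all $s,t\in[0,T]$ with $|t-s|\le2T/k$. Put $t_0=0$ and $t_k=T$. For $0<i<k$, use (2) to choose rationals $t_i\in(iT/k,(i+1)T/k)$, so close to $iT/k$ that $\mathbb P(\sum_{0<i<k}|D_{t_i}|\ge1)<\varepsilon$. Since $R^n_{t_i}\to D_{t_i}$ a.s.,

$$\mathbb P\Big(\sum_{0<i<k}|R^n_{t_i}|\ge1\Big)<\varepsilon\qquad\text{for all large }n.\tag{4}$$

The error in the step approximation of $Y$ is

$$G_t=\sum_{i=0}^{k-1}(Y_t-Y_{t_i})\,1_{(t_i,t_{i+1}]}(t).$$

It is adapted and left-continuous, with $G_0=0$. The mesh is at most $2T/k$, so

$$\mathbb P(G^*_T>\delta)\le\varepsilon.\tag{5}$$

*Summation by parts.* For $t\in(t_j,t_{j+1}]$, the step process $Y-G$ satisfies

$$((Y-G)\cdot R^n)_t=Y_{t_j}R^n_t-\sum_{i=1}^{j}(Y_{t_i}-Y_{t_{i-1}})R^n_{t_i}.$$

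Here $Y_{t_j}=Y_t-G_t$ and $Y_{t_i}-Y_{t_{i-1}}=G_{t_i}$. So for all $t\in[0,T]$,

$$(Y\cdot R^n)_t-Y_tR^n_t=(G\cdot R^n)_t-G_tR^n_t-\sum_{0<t_i<t}G_{t_i}R^n_{t_i},\tag{6}$$

both sides being zero at $t=0$.

*The estimate.* Let $\sigma=\inf\{t:|G_t|>\delta\}$ and $H=\delta^{-1}G1_{[0,\sigma]}$. By left-continuity, $H$ is predictable and $|H|\le1$. On $\{G^*_T\le\delta\}$ we have $\sigma=\infty$, and so $G\cdot R^n=\delta\,(H\cdot R^n)$ there.

Now use (4), (5), and (3) for the two integrands $H$ and $1$. For each large $n$, outside an event of probability at most $4\varepsilon$, the three terms on the right of (6) are bounded on $[0,T]$ by $\delta c$, $\delta c$ and $\delta$ respectively. Hence

$$\mathbb P\big((Y\cdot R^n-YR^n)^*_T>3\varepsilon\big)\le4\varepsilon\qquad\text{for all large }n.$$

This proves (b).

Finally, evaluating (b) at a rational time gives

$$\mathbb P\text{-}\lim_n\,(Y\cdot\widetilde X^n)_q=(Y\cdot X)_q+Y_qD_q.\tag{7}$$

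Outside one null set, this holds for all $q$ at once. Let $q\downarrow t$. Since $Y\cdot X$ is right-continuous and $Y$ is continuous, (2) gives (c). ∎

## 5. Remarks

**Remark 1 (the origin).** Subtracting the initial terms from (c) gives the equivalent statement for integrals over $(0,t]$:

$$\lim_{q\downarrow t}\ \mathbb P\text{-}\lim_n\int_{(0,q]}Y\,d\widetilde X^n=\int_{(0,t]}Y\,dX+Y_0(X_0-Z_0).$$

The last term cannot be dropped. Take $X^n=1_{[1/n,\infty)}$ and $Y=1$. Every choice of convex combinations gives $Z_0=0$ and $X\equiv1$. The left side is then $1$, while $\int_{(0,t]}Y\,dX=0$.

So Theorem 1 of [M25] must be read with integrals over $[0,t]$, although the integration by parts formula in that paper is written for $(0,t]$. The version over $[0,t]$ is also the one that Melnikov's argument establishes. He normalizes $X^n_0=0$ and identifies the limit as $YX-\int X_-\,dY-[X,Y]$, which equals $Y_0X_0+\int_{(0,\cdot]}Y\,dX$.

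**Remark 2 (the discrepancy can occur at every rational).** Enumerate $\mathbb Q_+$ as $(r_j)_{j\ge1}$, and let $X^n=\sum_j2^{-j}1_{[r_j+1/n,\infty)}$. For any choice of convex combinations,

$$Z_q=\sum_{r_j<q}2^{-j},\qquad X_q=\sum_{r_j\le q}2^{-j}.$$

Thus $D_q\neq0$ for every $q$. The correction term in (7) is therefore needed, and so is the right limit in (c).

**Remark 3 (doing without the good-integrator criterion).** Because $K_{T+1}$ is convex, the semimartingale property of $X$ also has a short direct proof. It follows the classical change-of-measure route [Y80], with the measure found by exponential minimization, as in [R94].

Choose $g_n\in K_{T+1}$ with $\mathbb E e^{-g_n}\to\inf_{f\in K_{T+1}}\mathbb Ee^{-f}$. By Komlós's lemma and convexity, we may assume that $g_n\to g$ a.s. The limit is finite because $K_{T+1}$ is bounded in probability. For $f\in K_{T+1}$ and $\lambda\in(0,1]$ we have $(1-\lambda)g_n+\lambda f\in K_{T+1}$, so bounded convergence gives

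$$\mathbb E\big[\lambda^{-1}\big(e^{-g}-e^{-g-\lambda(f-g)}\big)\big]\le0 .$$

The integrand is at least $-1$ and increases to $(f-g)e^{-g}$ as $\lambda$ decreases to $0$. Hence $\mathbb E[fe^{-g}]\le\mathbb E[ge^{-g}]\le1$.

Let $\mathbb P'\sim\mathbb P$ have density proportional to $e^{-g}$. Then $K_{T+1}$ is bounded in $L^1(\mathbb P')$, and by Fatou's lemma so is $B_{T+1}$. The latter set contains $X_t$ for $t\le T$, as well as the sums (1). For a deterministic partition $(t_i)$ of $[0,T]$, take $h_i=\operatorname{sign}\mathbb E'[X_{t_{i+1}}-X_{t_i}\mid\mathcal F_{t_i}]$ in (1). This bounds

$$\sum_i\mathbb E'\big|\mathbb E'[X_{t_{i+1}}-X_{t_i}\mid\mathcal F_{t_i}]\big|$$

uniformly over partitions. By Rao's theorem [P05, Chapter III], a càdlàg adapted integrable process with this property is a difference of two càdlàg submartingales. So $X$ is a semimartingale on $[0,T]$ under $\mathbb P'$, and therefore under the equivalent measure $\mathbb P$.
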